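\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\St}{\mathbb S}
\newcommand{\Witt}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\llra}[1]{\stackrel{#1}{\lra}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title{On Wood's theorem at higher heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at all primes and heights, the nontrivial finite $p$--subgroups
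$G$ of the Morava stabilizer group for which there is a $K(n)$--local
equivalence $E_n^{hG}\wedge X\simeq E_n$. Besides the known examples there is
exactly one family, $G=C_2$ at the odd heights. At these heights the
Kitchloo--Wilson fibration for $ER(n)$ is induced, $K(n)$--locally, from a
fibration over the $T(n)$--local sphere. Finite spectra are much more
constrained. If $X$ is finite and $E_n^{hG}\wedge X$ is a wedge of suspensions
of $E_n$, then the Poincar\'e polynomial of $X$ is divisible by an explicit
product of cyclotomic polynomials. In particular its total Betti number is
divisible by the $p$--part of Minkowski's bound for the finite subgroups of
$GL_n(\Q)$.
\end{abstract}

\maketitle

\section{Introduction}

In the 1960s, Wood \cite{Wood} found that a complex with two cells turns real
$K$--theory into complex $K$--theory: $KO\wedge C\eta\simeq KU$. Hopkins and
Mahowald later found a complex with eight cells that does the same for
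topological modular forms at the prime $2$ (see Mathew \cite{Mathew}), and
there is one with $p$ cells for the higher real $K$--theory of height $p-1$
(see Chatham \cite{Chatham}). Recently Carrick \cite{Carrick} has shown that
many spectra become complex orientable after smashing with a sufficiently large
finite complex.

In \cite{KW}, Kitchloo and Wilson extended the fibration form of Wood's theorem
to the real Johnson--Wilson spectra of Hu and Kriz \cite{HK}:
\begin{equation}\label{kw}
\Sigma^{\lambda(n)}ER(n)\llra{x(n)}ER(n)\llra{\iota}E(n),\qquad
\lambda(n)=2^{2n+1}-2^{n+2}+1.
\end{equation}
Their class $x(n)$ is an element of the homotopy of $ER(n)$. Wood's theorem
says more, because $x(1)=\eta$ comes from the sphere.

Our purpose is to find out how far this stronger statement extends, and how
large a finite complex has to be when it does not extend.

Fix a prime $p$ and a height $n\geq1$. Let $E=E_n$ be the Morava $E$--theory of
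the Honda formal group over $k=\F_{p^n}$, let $\St$ be the automorphism group
of this formal group, and let $\GG=\St\rtimes\Gal(k/\F_p)$. Spectra are
$p$--local, and $L$ denotes $K(n)$--localization. In these terms the known
results read as follows.

\begin{exm}\label{Xp}
Let $n=p-1$ and let $X_p$ be the $2(p-1)^2$--skeleton of $BP$, which has $p$
cells. Then $E^{hC_p}\wedge X_p\simeq E$. For $p=2$ this is Wood's theorem,
completed at $2$.
\end{exm}

\begin{exm}\label{DA}
Let $p=n=2$ and let $DA(1)$ be the complex with eight even cells whose
cohomology is the double of $A(1)$ \cite{Mathew}. Then
$E^{hQ_8}\wedge DA(1)\simeq E$.
\end{exm}

Our first theorem gives the complete list for $p$--groups. It makes no
assumption on $X$, and the equivalence is only required to be one of spectra.

\begin{thm}\label{classification}
Let $G$ be a nontrivial finite $p$--subgroup of $\St$. There is a spectrum $X$
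with $L(E^{hG}\wedge X)\simeq E$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n=p-1$ and $G\cong C_p$;
\item[(b)] $p=2$, $n=2$ and $G\cong Q_8$;
\item[(c)] $p=2$, $n$ is odd and $G\cong C_2$.
\end{enumerate}
One can take $X$ to be finite if and only if {\rm(a)} or {\rm(b)} holds.
\end{thm}

In case (c) we get Wood's theorem for $ER(n)$, with an invertible spectrum in
place of $S^1$. Here $T(n)$ is a telescope of height $n$.

\begin{thm}\label{odd}
Let $p=2$. If $n$ is odd, there is a fibration of $T(n)$--local spectra
\[ P\llra{x}L_{T(n)}S^0\lra W, \]
with $P$ invertible, which the functor $L(ER(n)\wedge-)$ carries to the
$K(n)$--localization of \eqref{kw}. If $n$ is even, there is no spectrum $X$
with $L(ER(n)\wedge X)\simeq LE(n)$.
\end{thm}

For finite $X$ we allow any number of copies of $E$, and any finite group. Let
$\varphi$ be Euler's function and $\Phi_m$ the $m$th cyclotomic polynomial.
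Define
\[
\Delta_n(q)=\prod_{j\geq1}\ \prod_{i=1}^{\lfloor n/\varphi(p^j)\rfloor}
\Phi_{p^j}\bigl(q^{p^i-1}\bigr),\qquad
m(n)=\sum_{j\geq1}\Bigl\lfloor\frac{n}{p^{j-1}(p-1)}\Bigr\rfloor .
\]
Then $\Delta_n(1)=p^{m(n)}$. By Minkowski's theorem \cite{Minkowski}, this is
the largest order of a finite $p$--subgroup of $GL_n(\Q)$.

\begin{thm}\label{minkowski}
Let $G$ be a finite subgroup of $\GG$ such that $p$ divides the order of
$G\cap\St$. Let $X$ be a finite spectrum, or any spectrum with $E(n)_*X$
finitely generated. Suppose that $L(E^{hG}\wedge X)$ is a retract of a finite
wedge of suspensions of $E$. Then $\Delta_n(q)$ divides each of
\[ b_\epsilon(q)=\sum_i\dim H_{2i+\epsilon}(X;\Q)\,q^i,\qquad\epsilon=0,1, \]
in $\Z[q^{\pm1}]$. In particular, $p^{m(n)}$ divides $\dim H_*(X;\Q)$. At $p=2$
the same holds with $ER(n)$ in place of $E^{hG}$.
\end{thm}

\begin{corr}\label{cells}
{\rm(i)} If $X$ is finite and $ER(n)\wedge X$ is a wedge of $r$ suspensions of
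$E(n)$, then $2^{2n-\alpha(n)-1}$ divides $r$, where $\alpha(n)$ is the number
of ones in the binary expansion of $n$.

{\rm(ii)} Let $G$ be a finite subgroup of $\St$ of order divisible by $p$. If
$E^{hG}\wedge X\simeq E$ for a finite spectrum $X$, then $n=p-1$ or $p=n=2$.
\end{corr}

\begin{remark}
For $n=p-1$ we have $\Delta_n(q)=\Phi_p(q^{p-1})$, and for $p=n=2$ we have
$\Delta_n(q)=(1+q)(1+q^2)(1+q^3)$. These are the Poincar\'e polynomials of
$X_p$ and $DA(1)$. So Theorem \ref{minkowski} is sharp in these cases, and it
accounts for the dimension of every cell in the classical complexes. In the
other cases we do not know whether $\Delta_n$ is the greatest common divisor of
the polynomials that occur.
\end{remark}

\begin{remark}
For $p=2$ and $n$ odd, the $E$--homology of $W$ has rank $2$, while a
rationally nontrivial finite complex that splits $ER(n)$ needs at least
$2^{2n-\alpha(n)}$ cells. The reason is that a finite complex has to work at
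all lower heights as well. Indeed $p^{m(n)}$ is the product, over the heights
$1,\ldots,n$, of the largest order of a cyclic $p$--subgroup of the stabilizer
group.
\end{remark}

Several ingredients are due to others. The spectra $W$ and $P$ come from the
work of Carmeli, Schlank and Yanovski \cite{CSY}, and Theorem \ref{odd} is a
short deduction from it. The relation between splittings of $E^{hG}\wedge X$
and freeness over $k[G]$ is used by Chatham and Bhattacharya
\cite{BC,Chatham}. Formal modules over cyclotomic rings enter this subject
through Ravenel's work on the Arf invariant \cite{Ravenel} and the detection
theorem of Hill, Hopkins and Ravenel \cite{HHR}. Carrick and Hill \cite{CH} use
higher real $K$--theories to prove a different divisibility theorem, for Euler
characteristics of finite spectra of positive type. Our main contributions are
the necessity in Theorem \ref{classification}, proved in Section \ref{group},
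and Theorem \ref{minkowski}, proved in Section \ref{finite}.

\section{The Morava modules}

This section translates the problem into representation theory.

Let $\Witt$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. The
group $\St$ is the group of units of
\[ \mathcal O=\Witt\langle S\rangle/(S^n=p,\ Sa=\sigma(a)S). \]
The subgroup $U=1+S\mathcal O$ is a pro-$p$ group, normal in $\GG$, and
$\St=U\rtimes k^\times$. Every finite $p$--subgroup of $\St$ lies in $U$. Write
an element of $U$ as
\[ g=1+\sum_{r\geq1}[t_r(g)]S^r,\qquad t_r(g)\in k, \]
where the brackets denote Teichm\"uller lifts. The \emph{level} of $g\neq1$ is
the least $r$ with $t_r(g)\neq0$. There is an element of order $p^j$ if and
only if $\varphi(p^j)$ divides $n$, and its level is $n/\varphi(p^j)$. The
finite $p$--subgroups are cyclic, except that $Q_8$ occurs when $p=2$ and
$n\equiv2\bmod4$ \cite{Hewett}. In characteristic $p$, a module over any of
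these groups is free as soon as it is free over the subgroup of order $p$
\cite{Chouinard}.

Write $E_*X=\pi_*L(E\wedge X)$, and let $\mm$ be the maximal ideal of $E_0$. A
module is pro-free if it is the completion of a free module. Retracts of
pro-free modules are pro-free \cite[Appendix A]{HS}. When $E_*X$ is pro-free,
put
\[ M(X)=(E_0X\oplus E_1X)/\mm . \]
This is a discrete $\GG$--module on which $\St$ acts $k$--linearly. As a
$U$--module it is unchanged when $X$ is suspended. For a closed subgroup $G$ of
$\GG$, Devinatz and Hopkins \cite{DH} show that
\begin{equation}\label{dh}
E_*E^{hG}\cong C(\GG/G,E_*),
\end{equation}
the pro-free module of continuous functions, with action
$(gf)(y)=gf(g^{-1}y)$.

\begin{prop}\label{necessary}
Let $G$ be a finite subgroup of $\GG$, let $G_0=G\cap U$, and let $R$ be a
spectrum with $E_*R\cong C(\GG/G,E_*)$, compatibly with the action of $\GG$.
Suppose that $L(R\wedge X)$ is a retract of a finite wedge of suspensions of
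$E$. Then $E_*X$ is free of finite rank, and $M(X)$ is a free $k[G_0]$--module
of rank
\[ \dim_kM(R\wedge X)^U\big/\,[\GG:UG]. \]
In particular, if $L(R\wedge X)\simeq E$, then $\dim_kM(X)=|G|$.
\end{prop}

\begin{proof}
The $E$--module $L(E\wedge R)$ is the localization of a nonempty wedge of
copies of $E$. So $E_*X$ is a retract of $E_*(R\wedge X)$, which is pro-free by
hypothesis. It follows that $E_*X$ is pro-free and that
\[ M(R\wedge X)\cong C(\GG/G,k)\otimes_kM(X). \]
There are $[\GG:UG]$ orbits of $U$ on $\GG/G$, and their stabilizers are
conjugate to $G_0$ in $\GG$. Shapiro's lemma gives an isomorphism of groups
\[ H^*(U;M(R\wedge X))\cong H^*(G_0;M(X))^{[\GG:UG]}. \]
On the other hand, $M(R\wedge X)$ is a summand of a finite sum of copies of
$C(\GG,k)$. So the left side is finite and concentrated in degree zero. A
module over a finite $p$--group in characteristic $p$ is free if its first
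cohomology vanishes, and its rank is then the dimension of its invariants. This
gives the formula, and shows that $E_*X$ has finite rank. The last statement
follows from $\dim_kM(E)^U=[\GG:U]$.
\end{proof}

\begin{prop}\label{sufficient}
Let $G$ be a finite subgroup of $U$. If $E_*X$ is free and concentrated in even
degrees, and $M(X)\cong k[G]$, then $L(E^{hG}\wedge X)\simeq E$.
\end{prop}

\begin{proof}
Lift a generator of $M(X)$ to an $E$--module map $E\to L(E\wedge X)$, and
extend it to a $G$--map $G_+\wedge E\to L(E\wedge X)$. This is an equivalence
by Nakayama's lemma. Since $X$ is $K(n)$--locally dualizable
\cite[Theorem 8.6]{HS}, we get
\[ L(E^{hG}\wedge X)\simeq L(E\wedge X)^{hG}\simeq(G_+\wedge E)^{hG}\simeq E.
\qedhere \]
\end{proof}

\begin{proof}[Verification of Examples \ref{Xp} and \ref{DA}]
The comodule $BP_*X_p\subset BP_*BP$ is spanned by $1,t_1,\ldots,t_1^{p-1}$.
When $n=p-1$, an element of order $p$ has level one. So it acts on $M(X_p)$,
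the polynomials of degree less than $p$ in one variable, by a nonzero
translation. This is a single Jordan block of size $p$.

For $X=DA(1)$, filter $M(X)$ by skeleta. The element $g=-1$ has $t_1(g)=0$ and
$t_2(g)=1$. Therefore $g-1$ lowers the filtration by six, and on the associated
graded module it is a unit multiple of the operation dual to $t_2$. That
operation is the double of $Q_1$. It has rank four, because $A(1)$ is free over
the exterior algebra on $Q_1$. Hence $M(X)$ is free over $C_2$, and so
$M(X)\cong k[Q_8]$. In both cases Proposition \ref{sufficient} applies.
\end{proof}

\section{The fibration over the sphere}

In this section $p=2$. Let $F=k^\times\rtimes\Gal(k/\F_2)$, so that
$\GG=U\rtimes F$, and let $C_2=\{\pm1\}$ be the central subgroup of order two.
Recall that $LE(n)\simeq E^{hF}$, and that this spectrum is a retract of $E$.
Stronger forms of the next lemma are due to Averett \cite{Averett} and to Quinn
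and Zhu \cite{QZ}.

\begin{lemma}\label{ern}
The map $\iota$ identifies $E_*ER(n)$ with the submodule
$C(\GG/(C_2\times F),E_*)$ of $E_*E(n)=C(\GG/F,E_*)$.
\end{lemma}

\begin{proof}
Complex conjugation $c$ on $MU$ changes the orientation $z$ to $-[-1](z)$, as
does the element $-1\in\St$ on $E$. The action of $c$ on $E_*E(n)$ is
determined by its action on $E_*MU$, since $E_*E(n)$ is a completed quotient of
$v_n^{-1}E_*MU$. So $c$ acts by translation by $-1$. This is a free involution
of $\GG/F$, and hence $E_*E(n)$ is an induced $C_2$--module.

The Euler class of the sign representation acts nilpotently once $v_n$ is
inverted \cite{HK}, so the norm map $E(n)_{hC_2}\to ER(n)$ is an equivalence.
Thus $E_*ER(n)$ is the module of coinvariants of $E_*E(n)$. The norm followed
by $\iota$ induces $1+c$, which takes the coinvariants isomorphically onto the
invariants.
\end{proof}

So Proposition \ref{necessary} applies to $R=ER(n)$, with $G_0=C_2$ and
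$UG=\GG$. Notice also that $M(E(n))^U=k$.

\begin{proof}[Proof of Theorem \ref{odd}]
The determinant (the reduced norm) $\St\to\Z_2^\times$ extends to $\GG$,
trivially on the Galois group. Reduce it modulo $4$ to get a character
$\chi\colon\GG\to\{\pm1\}$, and let $H$ be its kernel. Then $F\subset H$ and
$\chi(-1)=(-1)^n$.

The spectrum $E^{hH}$ is a $C_2$--Galois extension of $LS^0$
\cite[Theorem 5.4.4]{Rognes}. By \cite[Theorem A]{CSY}, there is a
$C_2$--Galois extension $W$ of $L_{T(n)}S^0$ with $LW\simeq E^{hH}$. Let
$x\colon P\to L_{T(n)}S^0$ be the fibre of its unit. By
\cite[Section 2.2]{CSY}, the functor $Y\mapsto(W\wedge Y)^{hC_2}$ on
$T(n)$--local spectra with $C_2$--action is symmetric monoidal. It takes the
inverse of the sign sphere to $P$, so $P$ is invertible.

Suppose that $n$ is odd. Then $\GG=C_2\times H$, and so
\[ \GG/F\lra\GG/(C_2\times F)\times\GG/H \]
is a homeomorphism. By \eqref{dh} and Lemma \ref{ern}, the composite
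\[ L(ER(n)\wedge W)\lra L(E^{hF}\wedge E^{hF})\lra E^{hF}\simeq LE(n) \]
is an isomorphism on $E_*$, and therefore an equivalence. Its restriction to
$LER(n)$ is $L\iota$. Passing to fibres identifies the two fibrations.

Suppose that $n$ is even and $L(ER(n)\wedge X)\simeq LE(n)$. Proposition
\ref{necessary} gives $M(X)\cong k[C_2]$. But $C_2$ lies in a cyclic subgroup
of $U$ of order four. The module $M(X)$ would be free over this subgroup, which
is impossible in dimension two.
\end{proof}

For $n$ odd, the same argument with $F$ replaced by the trivial group gives
\begin{equation}\label{casec}
L(E^{hC_2}\wedge W)\simeq E.
\end{equation}

\section{The stabilizer group}\label{group}

We now decide when the regular representation of a finite $p$--subgroup can
extend to $\St$. Let $\Gamma$ be the group of elements of $U$ of determinant
one, and let $\Gamma_r=\Gamma\cap(1+S^r\mathcal O)$. Each $t_r$ gives an
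injective homomorphism $\Gamma_r/\Gamma_{r+1}\to k$, and $t_1$ is onto when
$n\geq2$. We need the following theorem of Riehm \cite{Riehm} (see also
\cite[Section 1.4]{PR}): for $n\geq3$, the groups $\Gamma_r$ form the closed
lower central series of $\Gamma$.

\begin{prop}\label{block}
Let $n\geq\max(p,4)$, and let $M$ be a discrete $k[\St]$--module of finite
dimension $d$. If some element of $\Gamma$ acts on $M$ with a single Jordan
block, then $d\leq n+1$.
\end{prop}

\begin{proof}
Suppose that $d\geq n+2$. We will determine the first $n$ superdiagonals of the
representation, and then show that the next one cannot exist.

Let $J$ be the augmentation ideal of $k[\Gamma]$. It acts nilpotently on $M$.
If $g\in\Gamma$ has a single block, then $J^iM$ contains $(g-1)^iM$, which has
codimension $i$, and so the two are equal. These subspaces form a complete flag
that is stable under $\St$. Choose a basis of eigenvectors for $k^\times$
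adapted to this flag. We get an upper triangular representation
$\rho=(\rho_{i,l})$, $0\leq i,l<d$, in which $\Gamma$ is unipotent and
$k^\times$ is diagonal.

By Riehm's theorem, $\rho(\Gamma_r)$ is zero on the first $r-1$ superdiagonals.
Thus $\rho_{i,i+r}$ is a homomorphism on $\Gamma_r$ that kills $\Gamma_{r+1}$,
and there are constants $c_s\in k$, depending on $i$ and $r$, such that
\begin{equation}\label{additive}
\rho_{i,i+r}(g)=\sum_{s\in\Z/n}c_s\,t_r(g)^{p^s}\qquad\text{for }g\in\Gamma_r .
\end{equation}

\emph{Step 1: the first superdiagonal.} Say that a function
$f\colon\Gamma\to k$ has weight $w\in\Z/(p^n-1)$ if
$f(\tau g\tau^{-1})=\tau^wf(g)$ for $\tau\in k^\times$. Every $\rho_{i,l}$ has
a weight, and $t_r$ has weight $1-p^r$. The weights $p^s(1-p)$ for $s\in\Z/n$
are distinct. The single Jordan block shows that no $\rho_{i,i+1}$ vanishes on
$\Gamma$. So by \eqref{additive} we may rescale the basis to get
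\[ \rho_{i,i+1}=t_1^{\,p^{j_i}}\quad\text{on }\Gamma,\qquad j_i\in\Z/n. \]

\emph{Step 2: the exponents.} Take $g,h\in\Gamma$ with $t_1(g)=a$ and
$t_1(h)=b$. Applying \eqref{additive} to their commutator gives
\[ a^{p^{j_i}}b^{p^{j_{i+1}}}-b^{p^{j_i}}a^{p^{j_{i+1}}}
=\sum_sc_s(ab^p-ba^p)^{p^s}. \]
The functions $a^{p^s}b^{p^{s'}}$ on $k\times k$ are linearly independent, so
$j_{i+1}-j_i$ is $0$ or $\pm1$.

Next put $r=p$ if $p$ is odd and $r=4$ if $p=2$, so that $3\leq r\leq n$. We
have $g^r\equiv1+(g-1)^r$ modulo $pS=S^{n+1}$. Hence $g^r\in\Gamma_r$ and
$t_r(g^r)=a^{1+p+\cdots+p^{r-1}}$. Since $\rho(g)^r=1+(\rho(g)-1)^r$, formula
\eqref{additive} gives
\[ a^{p^{j_i}+\cdots+p^{j_{i+r-1}}}
=\sum_sc_s\,a^{p^s+\cdots+p^{s+r-1}}\qquad\text{for all }a\in k. \]
Characters of $k^\times$ are linearly independent, so for some $s$ we have
\[ p^{j_i}+\cdots+p^{j_{i+r-1}}\equiv p^s+\cdots+p^{s+r-1}\pmod{p^n-1}. \]
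Read the exponents modulo $n$. Each residue has a unique nonzero expansion with
$n$ digits in base $p$, and the right side is such an expansion, with digit sum
$r$. The left side is brought to this form by cyclic carrying, and each carry
lowers the number of terms. So there are no carries, and
$j_i,\ldots,j_{i+r-1}$ are distinct.

In particular any three consecutive exponents are distinct. Therefore
$j_{i+1}-j_i$ is always $1$ or always $-1$. Replacing $M$ by its dual reverses
the sequence, and applying an automorphism of $k$ to the matrix entries shifts
it. So we may assume that $j_i=i$.

\emph{Step 3: the first $n$ superdiagonals.} We claim that
$\rho_{i,i+r}=t_r^{\,p^i}$ on $\Gamma$ for $1\leq r\leq n$. In this range,
multiplication in $\mathcal O$ gives
\[ t_r(gh)=t_r(g)+t_r(h)+\sum_{0<s<r}t_s(g)\,t_{r-s}(h)^{p^s}. \]
Suppose that $r\geq2$ and that the claim holds below $r$. Comparing with matrix
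multiplication, we see that $\rho_{i,i+r}-t_r^{\,p^i}$ is a homomorphism
$\Gamma\to k$. Both terms have weight $p^i(1-p^r)$, while a nonzero
homomorphism that has a weight has weight $p^s(1-p)$ for some $s$. The
expansion of $p^i(p^r-1)$ has $r$ nonzero digits and that of $p^s(p-1)$ has
one. So the homomorphism is zero.

\emph{Step 4: the next superdiagonal.} By Step 3, the function
$f=\rho_{0,n+1}$ satisfies
\[ f(gh)=f(g)+f(h)+\beta(g,h),\qquad
\beta(g,h)=\sum_{s=1}^nt_s(g)\,t_{n+1-s}(h)^{p^s}. \]
Write $g=\sum_{s=0}^{n-1}w_s(g)S^s$ with $w_s(g)\in\Witt$. Then
\[ w_1(gh)=w_0(g)w_1(h)+w_1(g)\,\sigma(w_0(h))
+p\sum_{s=2}^{n-1}w_s(g)\,\sigma^s(w_{n+1-s}(h)). \]
We have $w_0\equiv1+p[t_n]$ modulo $p^2$, and $w_s\equiv[t_s]$ modulo $p$ for
$s>0$. So
\[ w_1(gh)\equiv w_1(g)+w_1(h)+p\,\beta(g,h)\pmod{p^2}. \]
Thus $w_1-pf$ is a continuous homomorphism $\Gamma\to\Witt/p^2$. It lifts
$t_1$, so it takes a value of order $p^2$. But it factors through
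$\Gamma/\Gamma_2\cong k$, which has exponent $p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Existence is given by Examples \ref{Xp} and \ref{DA} and by \eqref{casec}.
Conversely, suppose that $X$ exists. By Proposition \ref{necessary}, $M=M(X)$
is a discrete $k[\St]$--module whose restriction to $G$ is $k[G]$.

If $p=2$ and $n$ is odd, then $G=C_2$ and we are in case (c). If $p=3$ and
$n=2$, we are in case (a). If $p=n=2$, then $M$ is free over $C_2$, hence over
$Q_8$. So $|G|=8$ and we are in case (b).

This leaves $n\geq3$, with $n$ even if $p=2$. Here $G\subset\Gamma$. Indeed,
for $p$ odd $\Z_p^\times$ has no element of order $p$. For $p=2$, a root of
unity of order $2^j\geq4$ has norm one, and $\det(-1)=(-1)^n=1$.

Let $J$ and $J_G$ be the augmentation ideals of $\Gamma$ and $G$. The subspace
$J_GM$ has codimension one and $JM\neq M$, so $JM=J_GM$. If $G$ were contained
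in the commutator subgroup $\Gamma_2$, we would have $J_GM\subset J^2M$. This
would give $JM=0$ and $|G|=1$.

Therefore $G$ contains an element of level one, of order $p^j$ with
$\varphi(p^j)=n$. Since $n\geq3$, the group $G$ is not $Q_8$. So $G$ is cyclic
of order $p^j$, and its generator acts on $M$ with a single Jordan block. If
$j\geq2$, then $n\geq\max(p,4)$ and $\dim M=n+p^{j-1}\geq n+2$, contrary to
Proposition \ref{block}. Hence $j=1$, which is case (a).

The statement about finite $X$ follows from the two examples and Corollary
\ref{cells}(ii), whose proof below does not use this section.
\end{proof}

\section{The case of finite spectra}\label{finite}

Let $X$ be as in Theorem \ref{minkowski}. The homotopy of $E\wedge X$ is
finitely generated, so $E\wedge X$ is $K(n)$--local and
$E_*X=E_*\otimes_{MU_*}MU_*X$. By Proposition \ref{necessary}, together with
Lemma \ref{ern} in the case of $ER(n)$, the module $E_*X$ is free, and $M(X)$
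is free over some subgroup of $U$ of order $p$. This is all that we will use.
Notice that $p-1$ divides $n$.

Fix $\epsilon\in\{0,1\}$. For a formal group law $F$ over a
$\Z_{(p)}$--algebra $R$, put
\[ \cF(F)=R\otimes_{MU_*}MU_{2*+\epsilon}X. \]
The coaction and the grading make this a quasi-coherent sheaf on the stack of
formal groups \cite{Naumann}. That is, $\cF$ commutes with base change and is
functorial for isomorphisms of formal group laws. It has three properties that
we need.
\begin{enumerate}
\item[(F1)] Its value on the Honda formal group law is the summand
$E_\epsilon X/\mm$ of $M(X)$, with its action of $\St$.
\item[(F2)] If $F$ has height at most $n$ at every point of $\Spec R$, then
$\cF(F)$ is finitely generated and projective. This follows by descent from
$E_\epsilon X$. By Landweber exactness, $\Spec E_0$ is faithfully flat over the
stack of formal groups of height at most $n$.
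\item[(F3)] If $R$ is a $\Q$--algebra, then
$\cF(F)=\bigoplus_iR\otimes H_{2i+\epsilon}(X;\Q)$. An automorphism with
derivative $\zeta$ acts on the $i$th summand by $\zeta^i$. (The opposite
convention, with $\zeta^{-i}$, would make no difference below.)
\end{enumerate}

We will evaluate $\cF$ on formal modules. Let $A=\Z_p[\zeta]$, where $\zeta$ is
a root of unity of order $p^j$, and let $\pi=1-\zeta$. Suppose that
$h=\lfloor n/\varphi(p^j)\rfloor$ is positive. Let
\[ R=A[y_1,\ldots,y_h],\qquad\deg y_i=p^i-1. \]
Let $F_j$ be the formal $A$--module over $R$ obtained from Hazewinkel's
universal $A$--typical formal $A$--module by setting all but the first $h$
generators equal to zero \cite[Section 21]{Hazewinkel}. The formal group law
and its endomorphisms $[a]$ are homogeneous, and
\[ [\pi](z)\equiv y_iz^{p^i}\mod(\pi,y_1,\ldots,y_{i-1},z^{p^i+1}). \]
So at a point of characteristic $p$ where $y_i$ is the first nonzero
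coordinate, $F_j$ has $A$--height $i$ and height $i\varphi(p^j)\leq n$. We also
use the fact that, over an algebraically closed field of characteristic $p$,
formal $A$--modules of the same finite $A$--height are isomorphic
\cite[Section 1]{Drinfeld}.

The first step is to pass from height $n$ to the lower heights.

\begin{lemma}\label{lower}
Let $F$ be a formal group law of height at most $n$ over a field $K$ of
characteristic $p$, and let $C$ be a finite cyclic $p$--group of automorphisms
of $F$. Then $\cF(F)$ is a free $K[C]$--module.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed and that $C$ has order $p$. Take
$j=1$ above, so that $h=n/(p-1)$. The endomorphism ring of $F$ is a
$\Z_p$--algebra without zero divisors. So a generator of $C$ makes $F$ into a
formal $A$--module, of some $A$--height $i\leq h$.

By (F2), $\cF(F_1)$ gives a vector bundle on the complement of the origin in
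$\Spec K[y_1,\ldots,y_h]$, with an action of $C$. A fibre is free over $C$ when
$([\zeta]-1)^{p-1}$ has rank at least $1/p$ times the rank of the bundle. This
is an open condition. The Honda formal group with any automorphism of order $p$
has $A$--height $h$, so by (F1) the condition holds at $(0,\ldots,0,1)$.

That point lies in the irreducible variety $y_1=\cdots=y_{i-1}=0$, in which the
points of $A$--height $i$ are dense. So the condition holds at some $K$--point
of $A$--height $i$. The formal $A$--module at this point is isomorphic to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minkowski}]
Fix $j$ with $\varphi(p^j)\leq n$, and let $C\subset A^\times$ be the group
generated by $\zeta$. Then $N=\cF(F_j)$ is a graded $R[C]$--module. By (F2),
each $N[1/y_i]$ is finitely generated and projective over $R[1/y_i]$.

We claim that it is projective over $R[1/y_i][C]$. This can be checked at each
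prime of $R[1/y_i]$, and it is clear at the primes that do not contain $p$. At
any other prime the fibre is free over $C$, by Lemma \ref{lower}. Lifting a
basis of the fibre gives a surjection from a free module over the localized
group ring. Source and target have the same rank over the local ring, so this
is an isomorphism. In particular, $N[1/y_i]$ is flat over $A[C]$.

Choose a finitely generated graded $R[C]$--submodule $N'\subset N$ with
$N'[1/y_i]=N[1/y_i]$ for all $i$. The ring $A[C]$ is noetherian and local, with
residue field $\F_p$. The graded $R$--module $\Tor_1^{A[C]}(\F_p,N')$ is
finitely generated, and it vanishes when any one of the $y_i$ is inverted. So
it is zero in large degrees. Each $N'_d$ is finitely generated over $A[C]$, and
it follows that $N'_d$ is a free $A[C]$--module for all large $d$.

By (F2) and (F3), $N\otimes\Q$ is a free $R\otimes\Q$--module of finite rank,
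with generators counted by $b_\epsilon(q)$. Its quotient by $N'\otimes\Q$ is
finitely generated and killed by a power of each $y_i$, so it too is zero in
large degrees. Therefore any generator $\xi$ of $C$ has trace zero on the
$\Q_p(\zeta)$--vector space $N_d\otimes\Q$ for all large $d$. By (F3), this
says that
\[ \sum_d\tr(\xi\mid N_d\otimes\Q)\,q^d
=\frac{b_\epsilon(\xi q)}{\prod_{i=1}^h(1-q^{p^i-1})} \]
is a Laurent polynomial. So for every root of unity $\xi$ of order $p^j$, the
polynomial
\[ D_\xi(q)=\prod_{i=1}^h\bigl(1-(q/\xi)^{p^i-1}\bigr) \]
divides $b_\epsilon(q)$.

Every root of $D_\xi$ is a root of unity whose $p$--primary component is $\xi$.
So these polynomials are pairwise coprime as $\xi$ and $j$ vary, and their
product divides $b_\epsilon(q)$. Since $p^i-1$ is prime to $p$, the product of
$1-(q/\xi)^{p^i-1}$ over all $\xi$ of order $p^j$ is $\Phi_{p^j}(q^{p^i-1})$.
The product of all the $D_\xi$ is therefore $\Delta_n(q)$. It is monic with
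integer coefficients and constant term one, so the quotient lies in
$\Z[q^{\pm1}]$. Setting $q=1$ gives the statement about $\dim H_*(X;\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cells}]
In both parts $E_*X$ is free, so $\dim_kM(X)=\dim H_*(X;\Q)$. By Theorem
\ref{minkowski} this number is divisible by $p^{m(n)}$.

In (i), Proposition \ref{necessary} and Lemma \ref{ern} give
$\dim_kM(X)=2r$, and at $p=2$ we have
$m(n)=n+\lfloor n/2\rfloor+\lfloor n/4\rfloor+\cdots=2n-\alpha(n)$.

In (ii), Proposition \ref{necessary} gives $\dim_kM(X)=|G|$. Suppose that
$n>p-1$, so that $n\geq2(p-1)$. If the Sylow $p$--subgroup of $G$ is cyclic of
order $p^j$, then $\varphi(p^j)\leq n$, and so $m(n)\geq j+1$. This is
impossible. So the Sylow subgroup is $Q_8$. Then $p=2$ and $m(n)\leq3$, which
forces $n=2$.
\end{proof}

\end{document}
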